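\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\eqdef{\mathrel{:=}}
\newcommand\conv[1]{\overline{#1}}
\newcommand\sem[2][\sigma]{[\![#2]\!]_{#1}}
\newcommand\set[1]{\{#1\}}
\newcommand\tuple[1]{\langle #1\rangle}
\newcommand\reduce[2]{\langle #2\rangle_{#1}}
\newcommand\test[1]{\theta_{#1}}
\newcommand\step[1]{\xrightarrow{\,#1\,}}
\newcommand\Expr{\mathbb E_X}

\title{A short completeness proof for reversible Kleene lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
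\maketitle

\begin{abstract}
  Brunet axiomatised the equations between languages that can be written with the regular operations, intersection and mirror image.
  His proof is a reduction to a theorem of Doumane and Pous, which rests on Petri automata and on the completeness of Kleene algebra.
  We give a direct proof that uses no automata and no earlier completeness theorem, and we recover the theorem of Doumane and Pous from it.
\end{abstract}

\section{Introduction}

A \emph{reversible Kleene lattice} is an algebra of languages whose operations are the empty language~($0$), the unit language~($1$), union~($+$), concatenation~($\cdot$), intersection~($\cap$), non-zero iteration~($e^+$) and mirror image~($\conv e$).
An equation is \emph{valid} when it holds whichever languages are substituted for its variables.
Brunet~\cite{Brunet} proved that the valid equations are exactly those derivable from the axioms of Table~\ref{tab:axioms}.
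Our purpose is to give a simpler proof of this theorem, for the same axioms and the whole signature.

The only earlier proof that we know of is built in three layers.
\begin{description}
\item[Kleene algebra:]
  for the regular operations alone, complete axiomatisations were established by Krob~\cite{Krob} and Kozen~\cite{Kozen}.
\item[Identity-free Kleene lattices:]
  Doumane and Pous~\cite{DP} treated the signature $0,+,\cdot,\cap,{}^+$, interpreted over binary relations.
  They build on the first layer, and extract derivations from constructions on Petri automata~\cite{BP}.
  A theorem of Andr\'eka, Mikul\'as and N\'emeti~\cite{AMN} transfers the result to languages.
\item[Reversible Kleene lattices:]
  Brunet~\cite{Brunet} reduces the full signature to the second layer.
  He eliminates the empty word from interpretations, encodes the mirror image, computes normal forms, and then removes the unit from each side of an inequation.
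\end{description}

One argument replaces these three layers here.
We evaluate expressions on acyclic graphs.
Given a finite set $F$ of expressions, the \emph{type} $\tau(G)$ of a graph $G$ is the intersection of the members of $F$ that $G$ satisfies.
The main point is that $F$ can be enlarged, while staying finite, so that types are provably compatible with series and parallel composition:
\[
  \tau(G)\cdot\tau(H)\leqq\tau(G\cdot H),\qquad \tau(G)\cap\tau(H)\leqq\tau(G\parallel H).
\]
Up to a correction for the empty word, a structural induction then bounds any expression $e$ by the sum of the types of its graphs.
This sum is finite, so it is an expression, and it serves as the invariant for iteration.
If $e$ is contained in $f$ and $f\in F$, then each of these types is below $f$ by definition, and the proof is over.

Several ingredients have precedents.
Graph semantics for intersection, and the passage from graphs to words, are found in~\cite{AB,AMN}.
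Bounding an expression by a finite sum indexed by classes of words underlies the work of Palka~\cite{Palka} and Kapp\'e~\cite{Kappe} on finite models of Kleene algebra; Kapp\'e obtains the summands by solving linear systems.
Taking conjunctions over a finite closure set is the method of~\cite{FL,KP} for dynamic logic.
Finite families of splittings of an expression are used for concurrent Kleene algebra in~\cite{KBSZ}.
Finally, the facts on tests in Section~\ref{sec:tests}, and the idea of detecting mirror images with two-letter blocks, are taken from~\cite{Brunet}.
Our contribution is the use of types in Sections~\ref{sec:types} and~\ref{sec:compl}.
Everything that the argument needs, borrowed or not, is proved below.
Unlike Brunet's reduction, it has not been checked in a proof assistant.

Section~\ref{sec:prelim} fixes notation and states the theorem.
Section~\ref{sec:graphs} relates graphs to languages, and Section~\ref{sec:types} constructs types.
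After two facts about the empty word in Section~\ref{sec:tests}, we prove the theorem in Section~\ref{sec:compl}.
Section~\ref{sec:idfree} returns to the identity-free fragment.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Expressions, languages, and axioms}

The set $\Expr$ of \emph{expressions} over a set $X$ of variables is given by
\[ e,f ::= x \mid 0\mid 1\mid e+f\mid e\cdot f\mid e\cap f\mid e^+\mid \conv e \qquad (x\in X).\]
An equation mentions finitely many variables, so we may and do assume that $X$ is finite.

We write $\varepsilon$ for the empty word and $\conv w$ for the word $w$ read backwards.
An \emph{interpretation} $\sigma$ maps each variable to a language over some alphabet.
It extends to a map $e\mapsto\sem e$, in which $0$ is $\emptyset$, $1$ is $\set\varepsilon$, the binary operations are union, concatenation and intersection, $L^+=\bigcup_{n>0}L^n$, and $\conv L=\set{\conv w\mid w\in L}$.
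We write $e\simeq f$ if $\sem e=\sem f$ for all alphabets and all $\sigma$, and $e\lesssim f$ if $\sem e\subseteq\sem f$ for all of them.

\begin{table}[t]
  \centering\small
  \renewcommand\arraystretch{1.2}
  \begin{tabular}{ll@{\qquad}ll}
    \multicolumn{2}{l}{\textbf{Distributive lattice}}&\multicolumn{2}{l}{\textbf{Concatenation and iteration}}\\
    (L1)&$e+f=f+e$&(C1)&$e\cdot(f\cdot g)=(e\cdot f)\cdot g$\\
    (L2)&$e+(f+g)=(e+f)+g$&(C2)&$e\cdot0=0=0\cdot e$\\
    (L3)&$e+0=e$&(C3)&$(e+f)\cdot g=e\cdot g+f\cdot g$\\
    (L4)&$e\cap f=f\cap e$&(C4)&$e\cdot(f+g)=e\cdot f+e\cdot g$\\
    (L5)&$e\cap e=e$&(C5)&$e^+=e+e\cdot e^+$\\
    (L6)&$e\cap(f\cap g)=(e\cap f)\cap g$&(C6)&$e^+=e+e^+\cdot e$\\
    (L7)&$(e+f)\cap g=(e\cap g)+(f\cap g)$&(C7)&$e\cdot f+f=f\Rightarrow e^+\cdot f+f=f$\\
    (L8)&$(e\cap f)+e=e$&(C8)&$f\cdot e+f=f\Rightarrow f\cdot e^++f=f$\\[1.5ex]
    \multicolumn{2}{l}{\textbf{Mirror image}}&\multicolumn{2}{l}{\textbf{Unit}}\\
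    (M1)&$\conv{\conv e}=e$&(U1)&$1\cdot e=e=e\cdot1$\\
    (M2)&$\conv{e+f}=\conv e+\conv f$&(U2)&$1\cap(e\cdot f)=1\cap(e\cap f)$\\
    (M3)&$\conv{e\cdot f}=\conv f\cdot\conv e$&(U3)&$1\cap\conv e=1\cap e$\\
    (M4)&$\conv{e\cap f}=\conv e\cap\conv f$&(U4)&$(1\cap e)\cdot f=f\cdot(1\cap e)$\\
    (M5)&$\conv{e^+}={\conv e}^{\,+}$&(U5)&$((1\cap e)\cdot f)\cap g=(1\cap e)\cdot(f\cap g)$\\
    &&(U6)&$(g+(1\cap e)\cdot f)^+=g^++(1\cap e)\cdot(g+f)^+$
  \end{tabular}
  \caption{The axioms of~\cite{Brunet}.}
  \label{tab:axioms}
\end{table}

Let $\equiv$ be the least congruence on $\Expr$ that contains the equations of Table~\ref{tab:axioms} and is closed under its two implications.
We abbreviate $e+f\equiv f$ to $e\leqq f$.
Here is the statement that we are going to prove.

\begin{theorem}[Brunet~\cite{Brunet}]\label{thm:main}
  $\forall e,f\in\Expr,\; e\equiv f\Leftrightarrow e\simeq f$.
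\end{theorem}

The implication from left to right, \emph{soundness}, is an inspection of the axioms.
For (U4)--(U6), note that $1\cap e$ denotes either $\emptyset$ or $\set\varepsilon$.

Modulo $\equiv$, the axioms (L1)--(L8) make $\leqq$ the order of a distributive lattice with least element $0$; the law $e+e\equiv e$ comes from (L5) and (L8).
By (C1)--(C4) and (U1) we also have a semiring, whose product is therefore monotone.
We use these facts without comment.
Put $e^\star\eqdef1+e^+$.
From (C5) and (C7) we get
\begin{gather}
  1\leqq e^\star,\qquad e\leqq e\cdot e^\star\equiv e^+\leqq e^\star,\label{eq:unfold}\\
  e\cdot f\leqq f\;\Rightarrow\; e^\star\cdot f\leqq f.\label{eq:ind}
\end{gather}
In particular $e^\star\cdot e\cdot e^\star\leqq e^\star\cdot e^\star\leqq e^\star$.

\subsection{Clean expressions}

A \emph{literal} $\ell$ is a variable $x$ or its mirror image $\conv x$.
The \emph{clean} expressions are given by
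\[ e,f ::= \ell\mid0\mid1\mid e+f\mid e\cdot f\mid e\cap f\mid e^\star.\]
Subterms of clean expressions, and inductions on them, always refer to this grammar.

\begin{lemma}\label{lem:clean}
  Every expression is provably equal to a clean one.
\end{lemma}
\begin{proof}
  We have $\conv0\equiv\conv0+\conv{\conv0}\equiv\conv{0+\conv0}\equiv0$ and $\conv1\equiv\conv1\cdot\conv{\conv1}\equiv\conv{\conv1\cdot1}\equiv1$.
  With these and (M1)--(M5), push all mirror images down to the variables.
  Then replace each $e^+$ by $e\cdot e^\star$.
\end{proof}

Until the proof of the main theorem, all expressions are clean.

\section{Graphs}
\label{sec:graphs}

A \emph{graph} is a finite acyclic directed multigraph, with edges labelled by literals, and with two vertices called \emph{input} and \emph{output}, such that every vertex lies on a path from the input to the output.
Paths may be empty.
No edge enters the input and none leaves the output.
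The other vertices are called \emph{inner}.
We use the following graphs.
\begin{itemize}
\item The \emph{trivial} graph $I$ has one vertex. It is the only graph whose input is its output.
\item $E_\ell$ consists of a single edge, labelled $\ell$.
\item $G\cdot H$ is obtained from disjoint copies of $G$ and $H$ by gluing the output of $G$ to the input of $H$.
  It has the input of $G$ and the output of $H$.
\item $G\parallel H$ is obtained by gluing input to input and output to output.
  It is defined only when $G$ and $H$ are both non-trivial.
\item If $G$ has a path from $p$ to $q$, then $G[p,q]$ is the union of all such paths, with input $p$ and output $q$.
\end{itemize}

Each expression $e$ defines a relation $p\step eq$ on the vertices of a graph.
For a literal, $p\step\ell q$ means that there is an edge labelled $\ell$ from $p$ to $q$; thus $x$ and $\conv x$ are unrelated labels.
The constants $0$ and $1$ are the empty and the identity relation, and $+,\cdot,\cap,{}^\star$ are union, composition, intersection and reflexive transitive closure.
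A graph $G$ \emph{satisfies} $e$, written $G\models e$, if its input is related to its output.
So $G\models e\cdot f$ and $G\models e^\star$ are witnessed by \emph{chains}, that is, sequences of steps $p_0\step{e_1}p_1\cdots\step{e_n}p_n$ from the input to the output.

\begin{lemma}\label{lem:local}
  Suppose that $p\step eq$ in $G$. Then:
  \begin{enumerate}
  \item[(a)] $p\step eq$ in every graph that has $G$ as a subgraph, whatever its input and output;
  \item[(b)] $G$ has a path from $p$ to $q$, and $G[p,q]\models e$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (a) holds because all the operations are monotone.
  Part (b) is an induction on $e$.
  For products and stars, apply the induction hypothesis to each step $p'\to q'$ on the way from $p$ to $q$, and then apply (a) to the subgraph $G[p',q']$ of $G[p,q]$.
  The other cases are immediate.
\end{proof}

From (a) we obtain at once:
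\begin{align}
  G\models e,\ H\models f&\;\Rightarrow\; G\cdot H\models e\cdot f,\label{eq:sat-seq}\\
  G\models e,\ H\models e^\star&\;\Rightarrow\; G\cdot H\models e^\star,\label{eq:sat-star}\\
  G\models e,\ H\models f&\;\Rightarrow\; G\parallel H\models e\cap f\qquad(G,H\text{ non-trivial}).\label{eq:sat-par}
\end{align}

We need one link between graphs and languages.

\begin{proposition}\label{prop:lang}
  If $e\lesssim f$ and $G\models e$, then $G\models f$.
\end{proposition}
\begin{proof}
  Number the vertices of $G$ as $0,\dots,n$ so that every edge goes upwards.
  The input is then $0$ and the output is $n$.
  Take distinct letters $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$, and for $p\leqslant q$ let $w_{pq}\eqdef\alpha_{p+1}\beta_{p+1}\cdots\alpha_q\beta_q$.
  Define
  \[\sigma(x)\eqdef\set{w_{pq}\mid p\step xq}\cup\set{\conv{w_{pq}}\mid p\step{\conv x}q}.\]
  These words have even length, and hence so do the words of every $\sem g$.
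  We show by induction on $g$ that
  \[\forall p\leqslant q,\quad w_{pq}\in\sem g\Leftrightarrow p\step gq.\]
  For a literal, both sides fail if $p=q$.
  If $p<q$, the word $w_{pq}$ determines $p$ and $q$, and it is not of the form $\conv{w_{rs}}$ because it starts with an $\alpha$.
  This gives the claim for both $x$ and $\conv x$.
  The cases $0$, $1$, $+$ and $\cap$ are immediate.
  For products and stars, the factorisations of $w_{pq}$ into words of even length are exactly the $w_{p_0p_1}\cdots w_{p_{k-1}p_k}$ with $p=p_0\leqslant\dots\leqslant p_k=q$.
  By Lemma~\ref{lem:local}(b) no step goes downwards, so the induction hypothesis gives both implications.

  Now $G\models e$ gives $w_{0n}\in\sem e\subseteq\sem f$, whence $G\models f$.
\end{proof}

\section{Closed sets and types}
\label{sec:types}

\subsection{Closed sets}

An expression $e$ \emph{splits in} a set $F$ if, whenever $G\cdot H\models e$, there is a pair $\tuple{e_1,e_2}$ of members of $F$ such that
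\[G\models e_1,\qquad H\models e_2,\qquad e_1\cdot e_2\leqq e.\]
A set $F$ of expressions is \emph{closed} if it is finite, it contains $1$ and all subterms of its members, and each of its members splits in $F$.

\begin{lemma}\label{lem:closed}
  Every finite set of expressions is contained in a closed set.
\end{lemma}
\begin{proof}
  We first explain how to cut a chain.
  Let $F$ be closed, let $c$ be the vertex shared by $G$ and $H$ in $K=G\cdot H$, and take a chain in $K$ with at least one step and with all its labels in $F$.
  Its \emph{crossing step} is the first step $p\step aq$ with $q$ in $H$.
  The vertices of the chain up to $p$ are in $G$, and those from $q$ on are in $H$.
  By Lemma~\ref{lem:local}, the earlier steps hold in $G$, the later steps hold in $H$, and $K[p,q]=G[p,c]\cdot H[c,q]$ satisfies $a$.
  As $a$ splits in $F$, there are $a_1,a_2\in F$ with
  \[p\step{a_1}c\text{ in }G,\qquad c\step{a_2}q\text{ in }H,\qquad a_1\cdot a_2\leqq a.\]

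  The union of two closed sets is closed.
  It is therefore enough to show, by induction, that each expression $e$ belongs to a closed set.
  If $e$ is $0$, $1$ or a literal, then $\set{1,e}$ is closed: $G\cdot H\models e$ forces $G$ or $H$ to be trivial, and we take the pair $\tuple{1,e}$ or $\tuple{e,1}$.
  Otherwise, let $F$ be a closed set containing the immediate subterms of $e$.
  We add finitely many expressions to $F$, among them $e$, in a way that preserves closure under subterms, and we check that they split in the enlarged set.
  Below, $a$ and $b$ range over the original set $F$.
  \begin{itemize}
  \item If $e=f+g$, add $e$.
    A graph satisfying $e$ satisfies $f$ or $g$, and the pair for that summand will do.
  \item If $e=f\cap g$, add all the $a\cap b$.
    From pairs $\tuple{a_1,a_2}$ for $a$ and $\tuple{b_1,b_2}$ for $b$ we get the pair $\tuple{a_1\cap b_1,\;a_2\cap b_2}$, whose product is below both $a_1\cdot a_2$ and $b_1\cdot b_2$.
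  \item If $e=f\cdot g$, add all the $a\cdot b$.
    Cut a chain labelled $a,b$.
    According to which step crosses, we get the pair $\tuple{a_1,\;a_2\cdot b}$ or $\tuple{a\cdot b_1,\;b_2}$.
  \item If $e=f^\star$, add $f^\star$, all the $a\cdot f^\star$, and all the $a\cdot f^\star\cdot b$, bracketed to the left.
    For $a\cdot f^\star\cdot b$, cut a chain labelled $a,f,\dots,f,b$.
    According to whether the crossing step is the first, an intermediate one, or the last, we get
    \[\tuple{a_1,\;a_2\cdot f^\star\cdot b},\qquad
      \tuple{a\cdot f^\star\cdot f_1,\;f_2\cdot f^\star\cdot b},\qquad\text{or}\qquad
      \tuple{a\cdot f^\star\cdot b_1,\;b_2}.\]
    Each pair has its product below $a\cdot f^\star\cdot b$; for the second one, use $f^\star\cdot f\cdot f^\star\leqq f^\star$.
    This also covers $f^\star$ and $a\cdot f^\star$, which are provably equal to $1\cdot f^\star\cdot1$ and $a\cdot f^\star\cdot1$ respectively, and are satisfied by the same graphs.\qedhere
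  \end{itemize}
\end{proof}

\subsection{Types}

Let $F$ be a closed set containing $u\eqdef(\sum_\ell\ell)^\star$, where $\ell$ ranges over all literals.
The \emph{type} of a graph $G$ is the expression
\[\tau(G)\eqdef\bigcap\set{g\in F\mid G\models g}.\]
Every graph satisfies $u$, so this intersection has at least one term.
There are at most $2^{|F|}$ types.
By definition $\tau(G)\leqq g$ whenever $g\in F$ and $G\models g$, and to prove $k\leqq\tau(G)$ it suffices to prove $k\leqq g$ for all such $g$.

Closed sets were designed for series composition.
Parallel composition requires nothing more of them, because a path that enters one branch cannot visit the other.

\begin{lemma}\label{lem:types}
  For all graphs $G,H$ and every literal $\ell$:
  \begin{enumerate}
  \item[(a)] $\tau(I)\equiv1$;
  \item[(b)] $\tau(G)\cdot\tau(H)\leqq\tau(G\cdot H)$;
  \item[(c)] $\ell\leqq\tau(E_\ell)$;
  \item[(d)] $\tau(G)\cap\tau(H)\leqq\tau(G\parallel H)$, if $G$ and $H$ are non-trivial.
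  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) We have $\tau(I)\leqq1$ since $1\in F$.
  Conversely, $I\models g$ implies $1\leqq g$, by induction on $g$.
  Indeed $g$ is neither $0$ nor a literal, and the claim is clear for $1$ and for stars.
  If $I$ satisfies a sum then it satisfies a summand, and if it satisfies a product or an intersection then it satisfies both arguments.

  (b) If $g\in F$ and $G\cdot H\models g$, splitting $g$ gives $\tau(G)\cdot\tau(H)\leqq g_1\cdot g_2\leqq g$.

  We prove (c) and (d) together.
  Let $\tuple{K,k}$ be either $\tuple{E_\ell,\ell}$ or $\tuple{G\parallel H,\;\tau(G)\cap\tau(H)}$.
  We show by induction on $g\in F$ that $K\models g$ implies $k\leqq g$.
  The graph $K$ is non-trivial, so $g$ is neither $0$ nor $1$.
  Sums and intersections follow from the induction hypothesis.
  If $g$ is a literal, it labels an edge from the input to the output.
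  For $E_\ell$ this means $g=\ell=k$.
  For $G\parallel H$ it means that $G\models g$ or $H\models g$, so $k\leqq g$.

  There remain $g=a\cdot b$ and $g=a^\star$.
  Take a chain witnessing $K\models g$.
  \begin{itemize}
  \item Suppose that it visits an inner vertex $r$.
    Then $K=G\parallel H$, and $r$ is inner in $G$, say.
    Every path of $K$ that starts or ends at $r$ lies in $G$.
    Hence $K[p,q]$ is a subgraph of $G$ for each step $p\to q$ of the chain, and by Lemma~\ref{lem:local} the whole chain holds in $G$.
    So $G\models g$, and $k\leqq\tau(G)\leqq g$.
  \item Otherwise one step goes from the input to the output, and the others do not move.
    If $g=a^\star$ then $K\models a$, so $k\leqq a\leqq g$ by induction.
    If $g=a\cdot b$ then $K$ satisfies one of the factors and, by Lemma~\ref{lem:local}(b), $I$ satisfies the other.
    The former is above $k$ by induction and the latter is above $1$ by (a), so $k\leqq g$.\qedhere
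  \end{itemize}
\end{proof}

\section{Interlude: the empty word}
\label{sec:tests}

In a graph, a literal never relates a vertex to itself, whereas a variable may denote a language containing $\varepsilon$.
Following~\cite{Brunet}, we account for this with two constructions indexed by a set $A\subseteq X$.
The \emph{test} $\test A$ is the intersection of $1$ and of the variables in $A$; in particular $\test\emptyset=1$.
The expression $\reduce Ae$ is obtained from $e$ by replacing each literal $\ell$ whose variable is in $A$ with $1+\ell$.

Evaluating $\reduce Ae$ under $\sigma$ amounts to evaluating $e$ after adding $\varepsilon$ to $\sigma(x)$ for all $x\in A$.
Therefore
\begin{equation}\label{eq:subst}
  e\lesssim f\;\Rightarrow\;\reduce Ae\lesssim\reduce Af.
\end{equation}
We write $G\models_Ae$ for $G\models\reduce Ae$.
By monotonicity of the operations, this property is preserved when $A$ grows.

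Since $\test A\equiv1\cap\test A$, axioms (U4) and (U5) say that $\test A$ commutes with every expression and that $(\test A\cdot e)\cap f\equiv\test A\cdot(e\cap f)$.
Taking $e=1$ and $f=\test B$ gives $\test A\cdot\test B\equiv\test A\cap\test B\equiv\test{A\cup B}$.
It follows that
\begin{equation}\label{eq:tests}
  (\test A\cdot e)\cdot(\test B\cdot f)\equiv\test{A\cup B}\cdot(e\cdot f),\qquad
  (\test A\cdot e)\cap(\test B\cdot f)\equiv\test{A\cup B}\cdot(e\cap f).
\end{equation}

\begin{lemma}\label{lem:tests}
  For every expression $e$:
  \begin{enumerate}
  \item[(a)] $\test A\cdot\reduce Ae\leqq e$ for all $A\subseteq X$;
  \item[(b)] $1\cap e\leqq\sum\set{\test A\mid I\models_Ae}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Both parts are inductions on $e$.
  By (U3), $1\cap\ell\equiv\test{\set x}$ when $\ell$ is $x$ or $\conv x$.

  (a) For constants and for literals that are left unchanged, use $\test A\leqq1$.
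  For the other literals we also have $\test A\leqq\ell$, so $\test A\cdot(1+\ell)\leqq\ell$.
  Sums follow by distributivity, and products and intersections by~\eqref{eq:tests} with $B=A$.
  For $e=f^\star$, put $g=\reduce Af$.
  The induction hypothesis gives
  \[g\cdot(\test A\cdot f^\star)\equiv\test A\cdot(\test A\cdot g)\cdot f^\star\leqq\test A\cdot f\cdot f^\star\leqq\test A\cdot f^\star.\]
  By~\eqref{eq:ind}, we conclude that $\test A\cdot g^\star\equiv g^\star\cdot\test A\leqq g^\star\cdot(\test A\cdot f^\star)\leqq\test A\cdot f^\star\leqq f^\star$.

  (b) The case of $0$ is trivial.
  For $1$ and for stars take $A=\emptyset$, and for $x$ and $\conv x$ take $A=\set x$.
  Sums follow by distributivity.
  If $e$ is $f\cdot g$ or $f\cap g$, then $1\cap e\equiv(1\cap f)\cap(1\cap g)$, using (U2) for the product.
  By induction this is below the sum of the $\test A\cap\test B\equiv\test{A\cup B}$ such that $I\models_Af$ and $I\models_Bg$.
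  For these sets we have $I\models_{A\cup B}e$.
\end{proof}

\section{Completeness of reversible Kleene lattices}
\label{sec:compl}

To derive a valid inequation $e\lesssim f$, we place an expression $T(e)$ between its two sides.
Given a closed set $F$ containing $u$, let
\[T(e)\eqdef\sum\set{\test A\cdot\tau(G)\mid A\subseteq X,\ G\models_Ae}.\]
There are finitely many tests and finitely many types, so this sum is finite; it is $0$ if empty.
We first show that $e\leqq T(e)$ for any such $F$, and then choose $F$ so that $T(e)\leqq f$.

\subsection{Covering an expression by types}

\begin{lemma}\label{lem:cover}
  For every expression $e$, we have $e\leqq T(e)$.
\end{lemma}
\begin{proof}
  By~\eqref{eq:tests} and Lemma~\ref{lem:types}(b,d),
  \begin{align}
    (\test A\cdot\tau(G))\cdot(\test B\cdot\tau(H))&\leqq\test{A\cup B}\cdot\tau(G\cdot H),\label{eq:T-seq}\\
    (\test A\cdot\tau(G))\cap(\test B\cdot\tau(H))&\leqq\test{A\cup B}\cdot\tau(G\parallel H)\qquad(G,H\text{ non-trivial}).\label{eq:T-par}
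  \end{align}
  We argue by induction on $e$.
  The case of $0$ is trivial.
  For $1$ and $\ell$, use the summands $\test\emptyset\cdot\tau(I)$ and $\test\emptyset\cdot\tau(E_\ell)$, with Lemma~\ref{lem:types}(a,c).
  \begin{itemize}
  \item Let $e=f+g$.
    Every summand of $T(f)$ or $T(g)$ is a summand of $T(e)$, so $e\leqq T(f)+T(g)\leqq T(e)$.
  \item Let $e=f\cdot g$.
    If $G\models_Af$ and $H\models_Bg$, then $G\cdot H\models_{A\cup B}e$ by~\eqref{eq:sat-seq}.
    Distributivity and~\eqref{eq:T-seq} thus give $e\leqq T(f)\cdot T(g)\leqq T(e)$.
  \item Let $e=f^\star$.
    In the same way, \eqref{eq:sat-star} and~\eqref{eq:T-seq} give $f\cdot T(e)\leqq T(f)\cdot T(e)\leqq T(e)$.
    Moreover $1\leqq T(e)$, because $I\models_\emptyset e$.
    By~\eqref{eq:ind}, $e\leqq f^\star\cdot T(e)\leqq T(e)$.
  \item Let $e=f\cap g$.
    By induction $e\leqq e\cap T(f)\cap T(g)$, which distributes into the sum of the terms
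    \[t=e\cap(\test A\cdot\tau(G))\cap(\test B\cdot\tau(H)),\qquad G\models_Af,\quad H\models_Bg.\]
    If $G$ and $H$ are non-trivial, then $G\parallel H\models_{A\cup B}e$ by~\eqref{eq:sat-par}, and $t\leqq T(e)$ by~\eqref{eq:T-par}.
    If one of them is trivial, then $t\leqq1\cap e$, as $\tau(I)\equiv1$.
    Lemma~\ref{lem:tests}(b) then gives
    \[t\leqq\sum\set{\test C\cdot\tau(I)\mid I\models_Ce}\leqq T(e).\qedhere\]
  \end{itemize}
\end{proof}

\subsection{Main theorem}

\begin{mainagain}
  $\forall e,f\in\Expr,\; e\equiv f\Leftrightarrow e\simeq f$.
\end{mainagain}
\begin{proof}
  Given soundness, it suffices to show that $e\lesssim f$ implies $e\leqq f$.
  By Lemma~\ref{lem:clean} and soundness, we may assume that $e$ and $f$ are clean.
  By Lemma~\ref{lem:closed}, choose a closed set $F$ that contains $u$ and the expressions $\reduce Af$ for all $A\subseteq X$.

  Consider a summand $\test A\cdot\tau(G)$ of $T(e)$, so that $G\models\reduce Ae$.
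  By~\eqref{eq:subst} and Proposition~\ref{prop:lang}, $G\models\reduce Af$.
  As $\reduce Af\in F$, the definition of types and Lemma~\ref{lem:tests}(a) give
  \[\test A\cdot\tau(G)\leqq\test A\cdot\reduce Af\leqq f.\]
  Hence $T(e)\leqq f$, and Lemma~\ref{lem:cover} yields $e\leqq f$.
\end{proof}

\begin{remark}
  Axioms (C6), (C8) and (U6) were never used.
  The theorem therefore remains true when all three are deleted from Table~\ref{tab:axioms}.
\end{remark}

\section{The identity-free fragment}
\label{sec:idfree}

The theorem of Doumane and Pous is the starting point of~\cite{Brunet}; here it is a consequence.
The only thing left to do is to remove the unit, which our derivations use even when their conclusion does not mention it.

\begin{corollary}[Doumane and Pous~\cite{DP}]
  Let $e,f$ be built from variables with $0,+,\cdot,\cap,{}^+$.
  If $e\simeq f$, then $e=f$ is derivable within this signature from \textup{(L1)--(L8)} and \textup{(C1)--(C8)}.
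\end{corollary}
\begin{proof}
  Run the proof of Theorem~\ref{thm:main} with the variables as the only literals.
  It derives $e=f$ without mirror images, from (L1)--(L8), (C1)--(C5), (C7), (U1), (U2), (U4) and (U5).
  Let $Q$ be the algebra of terms over $0,+,\cdot,\cap,{}^+$ modulo (L1)--(L8) and (C1)--(C8).
  It is enough to embed $Q$ in a model of the former list of axioms.

  Take $Q\times\set{0,1}$ with componentwise lattice operations, with zero $\tuple{0,0}$ and unit $\tuple{0,1}$, and with
  \[\tuple{a,i}\cdot\tuple{b,j}\eqdef\tuple{a\cdot b+ja+ib,\;ij},\qquad\tuple{a,i}^+\eqdef\tuple{a^+,i},\]
  where $0a=0$ and $1a=a$.
  This is the usual adjunction of a unit to a semiring, and $a\mapsto\tuple{a,0}$ is an embedding.
  Axiom (C5) amounts to $a+a\cdot a^++ia+ia^+=a^+$, which holds in $Q$.
  The premise of (C7) for $\tuple{a,i}$ and $\tuple{b,j}$ says that $a\cdot b\leq b$ and $ja\leq b$.
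  Then $a^+\cdot b\leq b$, and if $j=1$ also $a^+=a+a^+\cdot a\leq b+a^+\cdot b\leq b$, which gives the conclusion.
  Finally, $1\cap\tuple{a,i}=\tuple{0,i}$ is either the zero or the unit, and (U2), (U4) and (U5) follow.
\end{proof}

In~\cite{DP} the hypothesis is validity for binary relations.
That case is covered too: the map $L\mapsto\set{\tuple{v,vw}\mid v\text{ a word},\ w\in L}$ is injective and preserves $0,+,\cdot,\cap,{}^+$, so an equation in this signature that is valid for relations is valid for languages.

\end{document}
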